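\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage[T1]{fontenc}
\DeclareMathOperator{\arctanh}{arctanh}

\title{Sgluons in the four-top searches beyond next-to-leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
I calculate the threshold corrections to sgluon pair production beyond next-to-leading order (NLO) and use them to update the LHC limit on sgluons decaying to top quarks.
The missing ingredient, the colour-resolved one-loop amplitude at threshold, is derived in closed form.
For masses near 1.4 TeV the four-top signal at 13 TeV exceeds the NLO prediction by a factor $1.19\pm0.11$, or $1.26\pm0.12$ if sgluons decay before their bound states annihilate.
With the acceptance kept fixed, the strongest existing limit, 1.4 TeV from ATLAS, moves up by $27\pm15$ and $36\pm15$ GeV respectively, to about 1.43 and 1.44 TeV.
}

\begin{document}
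\maketitle

\section{Introduction}

Colour-octet scalars, or sgluons, accompany Dirac gluinos in models such as the Minimal $R$-symmetric Supersymmetric Standard Model (MRSSM)~\cite{Kribs,Plehn,Choi}.
They also appear in composite Higgs models.
QCD produces them in pairs at a rate fixed by their mass, and the pseudoscalar state typically decays to $t\bar t$.
Searches for four top quarks therefore bound the sgluon mass with little dependence on the rest of the model.

Kotlarski~\cite{Kotlarski} excluded masses below 0.95 TeV with 3.2 fb$^{-1}$ of same-sign lepton data at 13 TeV.
Recasts of CMS four-top analyses raised this to 1.06 TeV~\cite{DFG} and then to about 1.3 TeV~\cite{DFM,Boosted}.
Recasts of ATLAS supersymmetry searches give 1.38 TeV, as reported in Ref.~\cite{Flacke}.
ATLAS itself excludes masses below 1.4 TeV by combining its single-lepton, dilepton and multilepton channels~\cite{ATLAS}.
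To my knowledge this is the strongest limit that rests on QCD pair production alone.
Newer searches~\cite{CMS1,CMS2,ATLAS2} constrain the top coupling of a resonance as a function of its mass, or target associated production.
The reach of about 2 TeV found in Refs.~\cite{Boosted,Flacke} is a projection.

A mass limit depends on the predicted cross section as well as on the data.
For sgluons that prediction is known at NLO~\cite{GN,Degrande,Kotlarski}, with a scale uncertainty of 17\% at the masses now probed.
For squarks and gluinos it is standard to add the soft-gluon and Coulomb corrections of higher orders~\cite{BPSW,NNLLfast}.
Here I do this for sgluons, including every threshold-enhanced term of next-to-next-to-leading order (NNLO).

The closest earlier work is by Idilbi, Kim and Mehen~\cite{IKM}, who resummed soft and Coulomb gluons for weak-doublet octets at next-to-leading logarithmic accuracy.
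Bound states of octet scalars were studied in Ref.~\cite{KM}.
The general formalism I use comes from Refs.~\cite{BFS1,CMSt,BFS2,BCFMS,BPSW}.
At NNLO it needs a process-dependent one-loop coefficient for each colour channel.
These are known for colour-triplet scalars~\cite{YM,Matching}, but I am not aware of a result for octets, so I derive them for any representation.
The work is analytic and involves no event simulation.

Section 2 defines the model and section 3 collects the higher-order corrections.
Section 4 evaluates and tests them.
Section 5 applies them to the ATLAS limit.
The one-loop calculation is given in the appendix.

\section{Description of the model}

I use the simplified model of Ref.~\cite{Kotlarski}, with one real octet $O$ of mass $m$ and no quartic coupling:
\begin{equation}
\mathcal L=\mathcal L^{\rm SM}+\tfrac12 D_\mu O^aD^\mu O^a-\tfrac12m^2O^aO^a-ic\,\bar t\gamma^5T^at\,O^a .
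\end{equation}
The branching ratio to $t\bar t$ is taken to be one.
The width is
\begin{equation}
\Gamma_O=\frac{c^2m}{16\pi}\sqrt{1-4m_t^2/m^2}\simeq27\,c^2\ \text{GeV}\qquad(m=1.4\ \text{TeV}).
\end{equation}
I consider $10^{-6}\lesssim c\lesssim1$, so that the sgluon is narrow and decays promptly.
Production through the coupling $c$ is left out.

Let $\beta=\sqrt{1-4m^2/\hat s}$ and let $\theta$ be the scattering angle.
The Born amplitude for $gg\to OO$ is that of scalar QED times the colour matrix $\{T^a,T^b\}+\beta\cos\theta\,[T^a,T^b]$, where from now on $T^a$ acts on the scalar.
The squared QED factor is proportional to $1-2X+2X^2$, with $X=(1-\beta^2)/(1-\beta^2\cos^2\theta)$.
The two colour structures are orthogonal, with squared norms 216 and 72.
Integrating over $\theta$ gives
\begin{align}
\hat\sigma^B_{gg}&=\frac{27\pi\alpha_s^2}{32\hat s}\,(\phi+\phi_A),\\
\phi&=\beta(2-\beta^2)-(1-\beta^4)\arctanh\beta,\\
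\phi_A&=\beta-\tfrac89\beta^3-\tfrac13(1-\beta^2)(3-\beta^2)\arctanh\beta .
\end{align}
The sum agrees with Ref.~\cite{Kotlarski}, where one also finds $\hat\sigma^B_{q\bar q}=2\pi\alpha_s^2\beta^3/(9\hat s)$.

Only the colour-symmetric part $\phi$ contains an $S$-wave.
Contracting $\{T^a,T^b\}$ with $\delta^{ab}$ and $d^{abc}$ splits its squared norm as $216=36+72+108$ among the representations $R=\mathbf1,\mathbf8_s,\mathbf{27}$.
Their weights, Casimirs and Coulomb coefficients are
\begin{equation}
w_R=\left(\tfrac16,\tfrac13,\tfrac12\right),\qquad C_R=(0,3,8),\qquad
D_R\equiv\tfrac12C_R-C=\left(-3,-\tfrac32,1\right),
\end{equation}
where $C=C_A=3$ is the Casimir of the scalar.
I correct these three channels and keep the $P$-wave channels, $\phi_A$ and $q\bar q$, at NLO.

\section{QCD corrections to sgluon pair production beyond NLO}

Take moments $\int d\rho\,\rho^{N-1}\hat\sigma$ in $\rho=4m^2/\hat s$.
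Near threshold each $S$-wave channel is a product of hard, soft and Coulomb factors~\cite{BFS2,NNLLfast}.
Relative to the Born moment of the colour-symmetric part, the cross section is
\begin{equation}
\Sigma=\sum_Rw_RW_RJ_R .
\end{equation}
Here $W_R$ contains the hard and soft corrections and $J_R$ the interaction between the slow sgluons.
I use a common scale $\mu$, $a_s=\alpha_s(\mu)/\pi$, $n_f=5$ and $\beta_0=23/3$.

The $\overline{\rm MS}$ hard factor is $1+a_sh_R$.
Appendix~\ref{app} shows that, with $L_\mu=\ln(\mu^2/4m^2)$,
\begin{equation}
h_R=-\frac{C_A}{2}L_\mu^2-\frac{C_R}{2}L_\mu+C_A\Big(1+\frac{\pi^2}{3}\Big)-\frac32C_R+D_R\Big(\frac72+\frac{\pi^2}{8}\Big).
\label{eq:h}
\end{equation}

The soft factor $S_R$ depends only on the colour charges and is known~\cite{BFS1,CMSt,BNX}.
With $L=L_\mu+2\ln N+2\gamma_E$, its one-loop value is $1+a_s(\ell_R+s_R)$, where
\begin{equation}
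\ell_R=\tfrac12C_AL^2+\tfrac12C_RL,\qquad s_R=\tfrac{\pi^2}{12}C_A+C_R .
\end{equation}
Through two loops it obeys
\begin{equation}
\frac{d\ln S_R}{d\ln\mu^2}=a_s\Big(C_AL+\frac{C_R}2\Big)+a_s^2\Big(\frac{C_AK_g}{2}L+\gamma_R\Big),
\label{eq:rg}
\end{equation}
with $K_g=C_A(67/18-\pi^2/6)-5n_f/9=3.454$ and
\begin{align}
\gamma_R={}&\frac{C_A}{16}\Big[C_A\Big(\frac{808}{27}-\frac{11\pi^2}{9}-28\zeta_3\Big)-n_f\Big(\frac{112}{27}-\frac{2\pi^2}{9}\Big)\Big]\nonumber\\
&+\frac{C_R}{16}\Big[C_A\Big(\frac{98}{9}-\frac{2\pi^2}{3}+4\zeta_3\Big)-\frac{20}{9}n_f\Big]=-10.717+1.015\,C_R .
\end{align}
Integrating Eq.~\eqref{eq:rg} with $da_s/d\ln\mu^2=-\beta_0a_s^2/4$ fixes all two-loop logarithms of $N$:
\begin{align}
W_R&=\big[1+a_s(h_R+s_R)\big]\exp\big(a_s\ell_R+a_s^2t_R\big),\\
t_R&=\frac{\beta_0}{4}\Big(\frac{C_A}{6}L^3+\frac{C_R}{4}L^2+s_RL\Big)+\frac{C_AK_g}{4}L^2+\gamma_RL .
\end{align}
Further terms in the exponent are suppressed by $\beta_0a_sL/4$, which is about 0.1 here.

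For the last factor, let $\langle\cdots\rangle$ be the average over $0<\beta<1$ with the Born weight $\beta(1-\beta^2)^N\phi(\beta)$.
The potential corrections that are singular at threshold are, through NNLO~\cite{BCFMS,BPSW},
\begin{align}
&-\frac{\pi\alpha_sD_R}{2\beta}\Big[1+\frac{\alpha_s}{4\pi}\Big(a_1-2\beta_0\ln\frac{2m\beta}{\mu}\Big)\Big]
+\frac{\pi^2\alpha_s^2D_R^2}{12\beta^2}\nonumber\\
&\qquad+\alpha_s^2\big[C_AD_R-2D_R^2(1+\nu_{\rm spin})\big]\ln\beta .
\end{align}
Here $a_1=31C_A/9-10n_f/9$, and $\nu_{\rm spin}=-1/4$ for two scalars of equal mass.
There is no single-gluon annihilation term in these channels.
The following expression reproduces the average of these terms and sums the Coulomb ladder above threshold:
\begin{align}
J_R&=\langle F_R\rangle+\alpha_s^2\big(C_AD_R-\tfrac32D_R^2\big)\langle\ln\beta\rangle,\qquad
F_R=\frac{\pi\xi/\beta}{1-e^{-\pi\xi/\beta}},\\
\xi&=-D_R\alpha_C,\qquad
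\alpha_C=\alpha_s\Big[1+\frac{\alpha_s}{4\pi}\Big(a_1-2\beta_0\frac{\langle\beta^{-1}\ln(2m\beta/\mu)\rangle}{\langle\beta^{-1}\rangle}\Big)\Big].
\end{align}

The two attractive channels also have bound states.
Below threshold $\beta F_R$ is replaced by the Coulomb spectrum
\begin{equation}
\sum_{n\ge1}\frac{\pi\xi^3}{2n^3}\,\delta(\beta^2+v_n^2),\qquad v_n=\frac{|\xi|}{2n}.
\label{eq:bs}
\end{equation}
Bound states give four top quarks only if a constituent decays before the pair annihilates.
I therefore keep their contribution, $\Sigma_b$, separate from $\Sigma$.

The part of $\Sigma$ already contained in the NLO cross section is
\begin{equation}
\Sigma_1=1+\sum_Rw_R\Big[a_s(h_R+s_R+\ell_R)-\frac{\pi\alpha_sD_R}{2}\langle\beta^{-1}\rangle\Big].
\end{equation}
If $f$ is the share of the three corrected channels in the total rate, the matched prediction is
\begin{equation}
\sigma=\sigma_{\rm NLO}(\mu)\Big[1+f\Big(\frac{\Sigma}{\Sigma_1}-1\Big)\Big],\qquad K\equiv\frac{\sigma}{\sigma_{\rm NLO}(\mu=m)} .
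\label{eq:match}
\end{equation}
Replacing $\Sigma$ by $\Sigma+\Sigma_b$ defines $K_b$.

\section{Evaluation of the cross section}

\subsection{Signal}

A hadronic cross section is dominated by one moment $N$, an observation I borrow from the saddle-point analysis of Ref.~\cite{BFR}.
Here that moment can be read from published numbers.
Put $\tau=4m^2/s$.
Multiplying the moments by a function $Q(N)$ is the same as acting on $\sigma(\tau)$ with $Q(-\partial/\partial\ln\tau)$ at fixed $m$ and $\mu$.
Expanding about $N_0=-\partial\ln\sigma/\partial\ln\tau$, the cross section is multiplied by
\begin{equation}
Q(N_0)-\frac12\frac{dN_0}{d\ln\tau}\,Q''(N_0)+\dots
\label{eq:saddle}
\end{equation}

Table~\ref{tab:nlo} gives $N_0$ at $\sqrt s\simeq13.5$ TeV.
A mass of 1.4 TeV at 13 TeV has the same $\tau$ as 1.45 TeV at that energy.
Hence $N_0\simeq3.06$ and $dN_0/d\ln\tau\simeq1.3$.
I set $N=3$ and count the second term of Eq.~\eqref{eq:saddle} as an uncertainty.

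\begin{table}[t]
\centering
\begin{tabular}{c|cc|c}
$m$ [TeV]&$\sigma_{13}$ [fb]&$\sigma_{14}$ [fb]&$N_0=\ln(\sigma_{14}/\sigma_{13})/\ln(14^2/13^2)$\\\hline
1.25&$8.656^{+16.3\%}_{-16.5\%}$&12.91&2.70\\
1.50&$1.726^{+17.3\%}_{-17.2\%}$&2.752&3.15\\
1.75&$0.3797^{+18.4\%}_{-17.9\%}$&0.6482&3.61
\end{tabular}
\caption{NLO cross sections at 13 and 14 TeV for $\mu=m$, with scale errors, from Ref.~\cite{Kotlarski}. The last column is derived from them.\label{tab:nlo}}
\end{table}

For $N=3$ the averages are elementary.
The Born function has the series $\phi=\sum_k\phi_k\beta^{2k+1}$, with $\phi_0=1$ and $\phi_k=4/[(2k-3)(2k+1)]$ for $k\ge1$.
Define
\begin{align}
u(\beta)&=(1-\beta^2)^3\,\phi/\beta=1-\tfrac{13}{3}\beta^2+\tfrac{39}{5}\beta^4-\dots,\\
M_j&=\int_0^1d\beta\,\beta^{2-j}u=\sum_k\frac{48\,\phi_k}{n(n+2)(n+4)(n+6)}\bigg|_{n=2k+3-j}.
\end{align}
The sum also defines $M_4$ and $M_6$, for which the integral diverges.
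Then $\langle\beta^{-j}\rangle=M_j/M_0$, and logarithms follow by differentiating in $j$.
The values are
\begin{gather}
M_0=0.03725,\quad M_1=0.09926,\quad M_2=0.4019,\quad M_4=-3.766,\quad M_6=9.98,\nonumber\\
\langle\beta^{-1}\rangle=2.665,\qquad\langle\ln\beta\rangle=-0.857,\qquad\langle\beta^{-1}\ln\beta\rangle=-3.015 .
\end{gather}

To average the Coulomb factor I use two identities,
\begin{align}
F_R&=1+\frac{\pi\xi}{2\beta}+\sum_{n\ge1}\frac{2v_n^2}{\beta^2+v_n^2},\\
\int_0^1\frac{\beta^2u\,d\beta}{\beta^2+v^2}&=-\frac{\pi v}{2}\,u(iv)+M_2-v^2M_4+v^4M_6-\dots\qquad(0<v<1).
\end{align}
The first is the partial-fraction series of the hyperbolic cotangent.
The second holds term by term in the series of $u$.
Together they give
\begin{align}
\langle F_R\rangle&=1+\frac1{M_0}\Big(\frac\pi2M_1\xi+\frac{\zeta_2}{2}M_2\xi^2-\frac{\zeta_4}{8}M_4\xi^4+\frac{\zeta_6}{32}M_6\xi^6-\dots\Big)-P_R\nonumber\\
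&\simeq1+4.186\,\xi+8.874\,\xi^2+13.68\,\xi^4+8.5\,\xi^6-P_R,\\
P_R&=\frac{\pi|\xi|^3}{8M_0}\sum_{n\ge1}\frac{u(iv_n)}{n^3}\simeq|\xi|^3\,(12.67+11.84\,\xi^2+5.2\,\xi^4).
\end{align}
By Eq.~\eqref{eq:bs} the bound states add $2P_R$ for $\xi>0$, so that
\begin{equation}
\Sigma_b=\sum_{R=\mathbf1,\mathbf8_s}2w_RW_RP_R .
\end{equation}

I take $\alpha_s(1.4\ \text{TeV})=0.085$.
At $\mu=m$ this gives $L=1.965$, $\alpha_C=0.0916$ and the entries of Table~\ref{tab:ch}.
Their weighted sums are
\begin{equation}
\Sigma_1=1.767,\qquad\Sigma=2.167,\qquad\Sigma_b=0.139 .
\end{equation}

\begin{table}[t]
\centering
\begin{tabular}{c|rrrr|rrr}
$R$&$h_R+s_R$&$\ell_R$&$t_R$&$W_R$&$\langle F_R\rangle$&$J_R$&bound states\\\hline
$\mathbf1$&$-1.747$&5.794&5.51&1.119&2.620&2.760&0.565\\
$\mathbf8_s$&5.933&8.742&28.35&1.501&1.714&1.763&0.067\\
$\mathbf{27}$&18.733&13.655&66.42&2.289&0.682&0.673&0
\end{tabular}
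\caption{Corrections in each colour channel for $N=3$ and $\mu=m$.\label{tab:ch}}
\end{table}

The Born moments of $\phi_A$ and of the $q\bar q$ channel are 0.030 and 0.098 times that of $\phi$.
Thus $f\simeq1/(1.030+0.098\,r)$, where $r$ is the effective ratio of the $q\bar q$ and $gg$ luminosities.
These are of similar size at a pair mass of 3 TeV.
I do not compute $r$, but allow $0.5<r<3$, which is covered by $f=0.85\pm0.10$.
Equation~\eqref{eq:match} then gives $K=1.193$ and $K_b=1.259$.

\subsection{Validation and uncertainties}

The main test is the scale dependence.
The exact NLO cross section changes by $\pm16.9\%$ at 1.4 TeV, and the new terms should cancel this change.
I identify the upper and lower edges of the NLO band with $\mu=m/2$ and $\mu=2m$ and repeat the calculation at those scales.
Table~\ref{tab:mu} shows that the variation drops to about 1\%.
At $\mu=m/2$ the correction to NLO is only 3\%, so there the value $K\simeq1.2$ hardly depends on $f$.

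\begin{table}[t]
\centering
\begin{tabular}{c|c|ccc|c|cc}
$\mu$&$\alpha_s$&$\Sigma_1$&$\Sigma$&$\Sigma_b$&$\sigma_{\rm NLO}(\mu)/\sigma_{\rm NLO}(m)$&$K$&$K_b$\\\hline
$m/2$&0.0918&1.421&1.471&0.092&1.169&1.20&1.27\\
$m$&0.0850&1.767&2.167&0.139&1&1.19&1.26\\
$2m$&0.0791&2.065&3.114&0.190&0.831&1.19&1.26
\end{tabular}
\caption{Scale dependence for $m=1.4$ TeV. The NLO ratio is interpolated from Table~\ref{tab:nlo}.\label{tab:mu}}
\end{table}

There are two further checks.
First, the sum of continuum and bound states is analytic in $\xi$, although neither part is.
This is required if the inclusive rate is to have a perturbative expansion~\cite{BRF}.
Second, Ref.~\cite{Kotlarski} finds an NLO to LO ratio of about 1.40, using at LO a coupling that runs to 0.093 at 1.4 TeV.
At equal couplings the ratio becomes 1.68, close to $\Sigma_1=1.77$.
This comparison is rough, because that ratio also involves different parton densities and the $P$-wave channels.

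Scale variation does not probe all missing terms, so I estimate these separately.
Their effects on $K$ are as follows.
\begin{itemize}
\item The unknown two-loop constant, taken as $\pm\sum_Rw_Ra_s^2(h_R+s_R)^2=\pm0.137$ in $\Sigma$, gives $\pm0.066$.
\item Terms suppressed by $1/N$ are probed by using $N+1$ in $L$. Then $\Sigma_1=1.911$ and $\Sigma=2.529$, which raises $K$ by 0.083. I use this as a symmetric error.
\item The second term of Eq.~\eqref{eq:saddle}, estimated with $Q-1\propto N^2$, gives $\pm0.03$.
\item The range of $f$ gives $\pm0.02$, and the scale variation $\pm0.01$.
\end{itemize}
Adding these in quadrature, and treating $K_b$ in the same way, I obtain
\begin{equation}
K=1.19\pm0.11,\qquad K_b=1.26\pm0.12 .
\label{eq:K}
\end{equation}
As usual for missing higher orders, the errors are estimates and not strict bounds.
The interpolated NLO cross section at 1.4 TeV, 3.25 fb, becomes 3.9 fb without bound states and 4.1 fb with them.
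The parton density uncertainty of about 10\%~\cite{Kotlarski} is common to the old and new predictions.

\section{Recasting the current ATLAS limit}

The coupling $c$ decides which factor in Eq.~\eqref{eq:K} applies.
The state that annihilates fastest is the singlet ground state.
Comparing its term in Eq.~\eqref{eq:bs} with the resonance formula $\hat\sigma=\pi^2\Gamma_{gg}\,\delta(\hat s-4m^2)/(16m)$ gives
\begin{equation}
\Gamma_{gg}=\tfrac98\,\alpha_s^2\,\xi^3m\simeq0.24\ \text{GeV}.
\end{equation}
This state yields four top quarks with probability $2\Gamma_O/(2\Gamma_O+\Gamma_{gg})$, which is 95\% at $c=0.3$.
So $K_b$ applies for $c\gtrsim0.3$.
The factor $K$ drops all bound states and can be used for any prompt decay, including the loop-induced one of the MRSSM.

Let $m_0$ be the mass at which the observed 95\% CL limit on the cross section meets the fixed-order prediction.
ATLAS quotes $m_0=1.4$ TeV~\cite{ATLAS}.
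Near $m_0$ the prediction falls as $e^{-\lambda m}$.
Table~\ref{tab:nlo} gives $\lambda=6.45\ \text{TeV}^{-1}$ between 1.25 and 1.5 TeV, and $6.06\ \text{TeV}^{-1}$ in the next interval.
I take the larger value, which gives the smaller gain.

Write the local mass dependence of the experimental limit as $e^{\kappa m}$.
Let $\eta$ be the efficiency for the additional events relative to that for the NLO ones.
The two curves now cross at $m_0+\Delta m$, where
\begin{equation}
\Delta m=\frac{\ln[1+\eta(K-1)]}{\lambda+\kappa}.
\label{eq:dm}
\end{equation}
I use the quoted ATLAS mass limit and not the full limit curve, so applying Eq.~\eqref{eq:dm} involves three assumptions.
\begin{enumerate}
\item The cross section behind $m_0$ is treated as the NLO one at $\mu=m$. If it is of leading order, or uses a higher scale, the gain is larger.
\item The limit is taken to hold for both $CP$ assignments. The production rate and the top momenta are identical, and the tops are unpolarised in both cases. Only the transverse $t\bar t$ spin correlations differ.
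\item The nominal choice is $\eta=1$ and $\kappa=0$. The first is the usual treatment of a higher-order normalisation. The second neglects the change of the experimental limit over a few tens of GeV.
\end{enumerate}

The cut flow of Ref.~\cite{Kotlarski}, although for a different four-top selection, supports the last assumption.
Its final efficiencies are 0.43\%, 0.49\% and 0.52\% at 1, 1.25 and 1.5 TeV.
Making all top quarks softer by a third thus costs less than 20\%, and the efficiency does not fall with mass.
The additional events lie closer to threshold and are somewhat softer than average.
I therefore also show a pessimistic case, with $\eta=0.8$ and $\kappa=1\ \text{TeV}^{-1}$.

\begin{table}[t]
\centering
\begin{tabular}{l|c|cc|c}
&factor&$\Delta m$, nominal&$\Delta m$, pessimistic&nominal limit\\\hline
any prompt decay&$1.19\pm0.11$&$27\pm15$ GeV&19 GeV&1.43 TeV\\
$0.3\lesssim c\lesssim1$&$1.26\pm0.12$&$36\pm15$ GeV&25 GeV&1.44 TeV
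\end{tabular}
\caption{Shift of the 95\% CL mass limit. The last column takes $m_0=1.40$ TeV.\label{tab:lim}}
\end{table}

Table~\ref{tab:lim} gives the result.
With the ATLAS value taken at face value, the 95\% CL limit becomes
\begin{equation}
m\gtrsim1.43\ \text{TeV},\qquad\text{and}\qquad m\gtrsim1.44\ \text{TeV}\quad\text{for }c\gtrsim0.3 .
\end{equation}
ATLAS quotes $m_0$ to two digits, and these absolute numbers inherit its rounding.
The shift $\Delta m$ does not.
The shift also stays positive at the lower edge of the theory band.
There the limit for any prompt decay is $m_0+12$ GeV, compared with $m_0-29$ GeV at the lower edge of the NLO scale band.

\section{Conclusions}

I derived the one-loop threshold coefficients for gluon fusion into a pair of scalars in any colour representation.
They complete the threshold-enhanced NNLO terms for $S$-wave sgluon pair production.
Near 1.4 TeV the four-top signal grows by 19\% over NLO, or by 26\% when bound states contribute.
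The estimated perturbative uncertainty falls from 17\% to about 10\%.

Under the assumptions of section 5, the limit that stood at 0.95 TeV in Ref.~\cite{Kotlarski} and at 1.4 TeV in Ref.~\cite{ATLAS} becomes about 1.43 TeV, or 1.44 TeV for $c\gtrsim0.3$.
The gain over ATLAS is modest and comes entirely from the signal prediction.
For that reason the same correction carries over to other searches for sgluon pairs in this mass range.

\appendix
\section{One-loop amplitude at threshold\label{app}}

The hard factor follows from the amplitude evaluated exactly at threshold in $d=4-2\epsilon$ dimensions.
Set $m=1$.
Each scalar has momentum $p$ and the gluons have $k_{1,2}=p\pm n$, with $p^2=1$, $n^2=-1$ and $p\cdot n=0$.
Rotational symmetry about the beam axis and parity make the amplitude proportional to the product of the two polarisation vectors.
I take both equal to $e$, with $e^2=-1$ and $e\cdot p=e\cdot n=0$.
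Only the contact graph survives at tree level, giving $\mathcal A_0=-g_s^2\{T^a,T^b\}$.

I use the background-field Feynman gauge~\cite{AGS}.
Write the covariant momentum as $\Pi_\mu=P_\mu+e_\mu A$, where $A$ is the sum of the two external plane waves, with their colour matrices and coupling.
The inverse scalar and gluon propagators are, up to an overall sign for the gluon,
\begin{equation}
\Pi^2-1\quad\text{and}\quad\Pi^2g_{\mu\nu}+2[\Pi_\mu,\Pi_\nu].
\end{equation}
Here $\Pi^2=P^2+2(e\cdot P)A-A^2$, and $[\Pi_\mu,\Pi_\nu]=(k_\mu e_\nu-k_\nu e_\mu)A$ for a wave of momentum $k$.
The quantum gluon $G$ couples to the scalar through $g_s\{\Pi_\mu,G^\mu\}+g_s^2G^2$.

Reducible graphs vanish.
Those with a scalar propagator contain $e\cdot p$ or $e\cdot n$, and those with an $s$-channel gluon contain the relative momentum of the scalars.
The on-shell scalar wave-function correction is proportional to $2B_0+4B_0'$, where $B_0$ is the two-point integral with masses 0 and 1.
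It vanishes too, since on shell $B_0=-2B_0'=\Gamma(\epsilon)/(1-2\epsilon)$.
Massless loops on the gluon legs are scaleless, and heavy ones are absorbed in the five-flavour coupling.
What remains is the scalar self-energy at second order in $A$.

For an operator $\mathcal O$ in the representation $R$ one has $[T^c,[T^c,\mathcal O]]=C_R\mathcal O$, and so $T^c\mathcal OT^c=(C-C_R/2)\mathcal O$.
An insertion of $A$ on the quantum gluon turns one vertex matrix $T^c$ into $[T^a,T^c]$.
After symmetrising in $a$ and $b$, the colour factors for zero, one and two insertions on the gluon, with the others on the internal scalar, are therefore
\begin{equation}
x=C-\tfrac12C_R=-D_R,\qquad y=\tfrac12(C_R-C_A),\qquad z=C_A-\tfrac12C_R .
\end{equation}

With $l_e=e\cdot l$, define the denominators
\begin{gather}
d_0=l^2,\quad d_1=(l+k_2)^2,\quad D_\pm=l^2\pm2p\cdot l,\quad D_n=l^2-2n\cdot l-2,\nonumber\\
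E_0=l^2-1,\quad E_\pm=(l\pm p)^2,\quad E_n=(l-n)^2 .
\end{gather}
They satisfy
\begin{equation}
D_++D_-=2d_0,\qquad d_0+d_1-D_+-D_n=2,\qquad E_++E_--2E_0=4 .
\label{eq:pf}
\end{equation}
Table~\ref{tab:gr} lists all contributions, and Eq.~\eqref{eq:pf} reduces them to its last column.
The numerator in the sixth row is
\begin{equation}
\mathcal N=E_0E_n+4l_e^2(E_0-6)-(4+E_n-E_+)(4+E_n-E_-).
\end{equation}

\begin{table}[t]
\centering\footnotesize
\renewcommand{\arraystretch}{2.3}
\begin{tabular}{l|c|c|l}
insertions&colour&integrand&integral\\\hline
both vertices&$4x+4y+z$&$-\dfrac1{d_0D_n}$&$-B_t$\\
vertex, scalar&$2x+y$&$-\dfrac{4l_e^2}{d_0D_nD_-}$&$-4I_1$\\
vertex, gluon&$2y+z$&$\dfrac{4l_e^2+8+2d_0-2d_1}{d_0d_1D_n}$&$4I_2+8V_t+2B_m-2B_t$\\
scalar, scalar&$x$&$\dfrac{(l^2-4)(D_n+4l_e^2)}{d_0D_+D_-D_n}$&$B_m-4V_m+4I_1-16I_4$\\
scalar, gluon&$y$&$-\dfrac{2l_e^2(d_0+d_1-12)}{d_0d_1D_+D_n}$&$20I_1-24I_2$\\
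gluon, gluon&$z$&$\dfrac{\mathcal N}{E_0E_+E_-E_n}$&$4B_s+16I_3-12I_2+8V_s-2B_m-B_t$\\
$G^2$ loop&$z$&$-\dfrac{d\,(E_n+4l_e^2)+16}{E_+E_-E_n}$&$-d\,(B_s+4I_3)-16V_s$
\end{tabular}
\caption{Contributions to $\mathcal A_1/\mathcal A_0$ in units of $\alpha_s/4\pi$, with measure $d^dl/(i\pi^{d/2})$. The first column says where the two external gluons attach. Mirror graphs are included.\label{tab:gr}}
\end{table}

I remove a common factor $\Gamma(1+\epsilon)(4\pi\mu^2/m^2)^\epsilon$ and write $\Lambda=2\ln2-i\pi$.
Up to terms of order $\epsilon$, the integrals are
\begin{align}
B_m&=\int\frac1{d_0D_+}=\frac1\epsilon+2,&
I_1&=\int\frac{l_e^2}{d_0D_nD_-}=-\frac14\Big(B_m+1-\frac{\pi^2}4\Big),\nonumber\\
B_t&=\int\frac1{d_0D_n}=B_m-2\ln2,&
I_2&=\int\frac{l_e^2}{d_0d_1D_n}=-\frac14(B_t+1),\nonumber\\
B_s&=\int\frac1{E_+E_-}=B_m-\Lambda,&
I_3&=\int\frac{l_e^2}{E_+E_-E_n}=-\frac14(B_s+1),\nonumber\\
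V_m&=\int\frac1{d_0^2D_+}=1-\frac1{2\epsilon},&
I_4&=\int\frac{l_e^2}{d_0^2D_nD_-}=\frac{\ln2}2,
\end{align}
and
\begin{align}
V_t&=\int\frac1{d_0d_1D_n}=-\frac1{4\epsilon^2}+\frac{\ln2}{2\epsilon}-\frac{\ln^22}{2}+\frac{\pi^2}{24},\nonumber\\
V_s&=\int\frac1{E_+E_-E_n}=\frac14\Big(\frac1{\epsilon^2}-\frac\Lambda\epsilon+\frac{\Lambda^2}2-\frac{\pi^2}6\Big).
\end{align}
Six of these are standard two-point or massless integrals.
The other four share the Feynman-parameter denominator $\Delta=t\,[t+2w(1-t)]$.
With $t$ and $w$ integrated over the unit square,
\begin{align}
I_1&=-\frac1{4\epsilon}+\frac12\iint t\ln\Delta,&I_2&=-\frac1{4\epsilon}+\frac12\iint(1-t)\ln\Delta,\nonumber\\
I_4&=\frac12\iint\frac{t(1-t)}{\Delta},&V_t&=-\iint\frac{1-t}{\Delta^{1+\epsilon}} .
\end{align}
Integrating over $w$ first gives the values above.

The real part of the sum in Table~\ref{tab:gr} is $x\mathcal X+y\mathcal Y+z\mathcal Z$, where
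\begin{align}
\mathcal X&=-7-\frac{\pi^2}4,\nonumber\\
\mathcal Y&=-\frac4{\epsilon^2}+\frac{8\ln2-4}{\epsilon}-8+8\ln2-8\ln^22+\frac{5\pi^2}3,\nonumber\\
\mathcal Z&=\mathcal Y+\frac2\epsilon+6-4\ln2 .
\end{align}
All terms with $\ln2$ combine into an overall factor $4^{-\epsilon}$, leaving
\begin{align}
{\rm Re}\,\frac{\mathcal A_1}{\mathcal A_0}=\frac{\alpha_s}{4\pi}\,\Gamma(1+\epsilon)\Big(\frac{4\pi\mu^2}{4m^2}\Big)^{\epsilon}
\Big[&-\frac{2C_A}{\epsilon^2}-\frac{C_R}\epsilon+C_A\Big(2+\frac{5\pi^2}6\Big)\nonumber\\
&-3C_R+D_R\Big(7+\frac{\pi^2}4\Big)\Big].
\end{align}
Coupling renormalisation adds the pure pole $-\alpha_s\beta_0/(4\pi\epsilon)$.
The poles are then those required for two gluons producing one heavy state in the representation $R$~\cite{BFS1}, and no pole depends on $C$.
This checks all three colour structures.
Doubling the real part, using $\Gamma(1+\epsilon)=e^{-\gamma_E\epsilon}(1+\pi^2\epsilon^2/12+\dots)$ and subtracting the poles in the $\overline{\rm MS}$ scheme gives Eq.~\eqref{eq:h}.

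\end{document}
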